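\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\p{\partial}
\def\O{\Omega}
\def\f{\varphi}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\J{\mathcal J}
\def\IM{\mathcal{IM}_{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Two-phase flow at and below the critical exponent]{Two-phase flow coupled with mean curvature flow\\ at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{two-phase fluid, power-law fluid, varifold, Brakke's inequality, Lipschitz truncation}

\begin{document}

\begin{abstract}
We construct time-global varifold solutions for two incompressible power-law fluids in dimension $d=2,3$, whose interface carries surface tension and moves by the fluid velocity plus its mean curvature. The growth exponent may be any $p>\frac{2d}{d+2}$. For $p>\frac{3d}{d+2}$ the varifolds are integral and satisfy Brakke's differential inequality at almost every time. For $d=3$ the integrated inequality, previously known for $p>\frac52$, holds for $p\geq\frac52$, and as a principal value for $p\geq\frac{11}{5}$.
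\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time-global solvability of a free boundary problem for two incompressible viscous fluids on $\O=\mathbb T^d=(\R/\mathbb Z)^d$, $d=2,3$. At time $t$ the fluids fill sets $\O^+(t)$ and $\O^-(t)$ with common boundary $\Gamma(t)$. Let $u$ be the velocity, $\Pi$ the pressure and $e(u)=(\nabla u+\nabla u^T)/2$. The stress in $\O^\pm(t)$ is $\tau^\pm(e(u))-\Pi I$. The maps $\tau^\pm$ take symmetric matrices to symmetric matrices, are continuous, and vanish at $0$. For some $p>1$ and $\nu_0>0$ they satisfy
\begin{gather}
\tau^\pm(s):s\geq\nu_0|s|^p-\nu_0^{-1},\label{tau1}\\
|\tau^\pm(s)|\leq\nu_0^{-1}(1+|s|^{p-1}),\label{tau2}\\
(\tau^\pm(s)-\tau^\pm(\hat s)):(s-\hat s)\geq0.\label{tau3}
\end{gather}
The laws $(a^\pm+b^\pm|s|^2)^{\frac{p-2}2}s$ with $a^\pm\geq0$, $b^\pm>0$ are admissible. They are shear thinning for $p<2$, Newtonian for $p=2$ and shear thickening for $p>2$.

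Let $\chi(\cdot,t)$ be the characteristic function of $\O^+(t)$ and put $\tau(\chi,s)=\chi\tau^+(s)+(1-\chi)\tau^-(s)$. With constants $\kappa_1,\kappa_2>0$, the problem reads
\begin{gather}
\p_tu+\dv(u\otimes u)=\dv\tau(\chi,e(u))-\nabla\Pi+\kappa_1H\,\mathcal H^{d-1}\lfloor_{\Gamma(t)},\qquad \dv u=0,\label{ns}\\
V_\Gamma=(u\cdot n)n+\kappa_2H\quad\text{on }\Gamma(t).\label{law}
\end{gather}
Here $n$ is the outer unit normal of $\O^+(t)$, $H$ the mean curvature vector and $V_\Gamma$ the normal velocity. For smooth solutions
\begin{equation}
\frac d{dt}\Big\{\frac12\int_\O|u|^2dx+\kappa_1\mathcal H^{d-1}(\Gamma(t))\Big\}
=-\int_\O\tau(\chi,e(u)):e(u)\,dx-\kappa_1\kappa_2\int_{\Gamma(t)}|H|^2d\mathcal H^{d-1}.\label{energy}
\end{equation}

Liu, Sato and Tonegawa \cite{LST} constructed global weak solutions, with \eqref{law} understood in the sense of Brakke \cite{Brakke}, for $p>\frac{d+2}2$ and $C^1$ initial interfaces. The integral $\iint|\nabla u|^p$ is invariant under the parabolic scaling of \eqref{law} exactly when $p=\frac{d+2}2$. Above this critical exponent the transport is a small perturbation of the mean curvature flow at small scales, and the density ratios of the interface stay bounded. The proof in \cite{LST} rests on that bound.

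Our aim is to reach the critical exponent and go below it, for all initial data of finite energy. Theorems \ref{main} and \ref{whole} give global solutions with the following properties, each row adding to those above it.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|l}
range & $d=2$ & $d=3$ & conclusion\\ \hline
$p>\frac{2d}{d+2}$ & $p>1$ & $p>\frac65$ & varifold solution, pointwise constitutive law\\
$p>\frac{3d}{d+2}$ & $p>\frac32$ & $p>\frac95$ & integral varifolds, Brakke's inequality at a.e.\ time\\
$p\geq\frac{3d+2}{d+2}$ & $p\geq2$ & $p\geq\frac{11}5$ & integrated Brakke inequality, as a principal value\\
$p\geq\frac{d+2}{2}$ & $p\geq2$ & $p\geq\frac52$ & integrated Brakke inequality, exactly as in \cite{LST}
\end{tabular}
\end{center}
The first range is that of the existence theorem for a single fluid \cite{DRW}. The second contains two Newtonian fluids of different viscosities in three dimensions. In the second range we also prove a local energy inequality, and \eqref{law} holds as an equality on the reduced boundary.

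In place of a uniform density bound we use the bound that $\int|H|^2$ gives at each fixed time. Below the critical exponent this does not make the coupling term $H\cdot u$ integrable. It does control the flux of the total energy, in whose local balance $H\cdot u$ cancels, and this yields compactness of the interfaces in time. To return to Brakke's inequality one has to subtract the kinetic energy, although $u$ is not an admissible test function in \eqref{ns}. Lemma \ref{kinetic} overcomes this with a one-sided derivative bound, valid at almost every time for all $p>\frac{3d}{d+2}$. The nonlinear stress is identified by Lipschitz truncation, after a correction of the velocity which absorbs the time oscillations of the surface tension.

We mention the works closest to ours. Y.~Liu and Tonegawa \cite{LT2} recently obtained Brakke solutions for $d=2$ and Newtonian fluids of equal viscosity, which is a critical case. The idea of passing to the limit in a local energy inequality and then subtracting the kinetic energy appears there, in a setting where $u$ is square integrable on the interface. Their earlier paper \cite{LT1} bounds density ratios by curvature for a prescribed critical field in the plane; for prescribed subcritical fields see \cite{LST0,TT}. Poiatti \cite{Poiatti} treated the Newtonian problem for $d=2,3$, encoding the motion law by a De Giorgi type energy inequality, a device introduced for varifolds by Hensel and Laux \cite{HL}. His varifolds are rectifiable, and their integrality is left open. Our approximate solutions follow \cite{LST} and the use of \cite{RS} made by Sato \cite{Sato} and by Mugnai and R\"oger \cite{MR2}. Strong solutions and their phase field approximation are studied in \cite{AM,HLiu}. For $\kappa_2=0$ there are varifold and measure-valued solutions \cite{Plotnikov,Abels}. For a diffuse interface of fixed thickness, the range $p>\frac{2d}{d+2}$ was reached in \cite{ADT} with the truncation of \cite{BDS}, which we also use.

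Section 2 fixes notation, states the results and collects the tools. Section 3 solves a problem with mollified coupling. In Section 4 we remove the mollification and derive the three forms of Brakke's inequality.

\section{Preliminaries and main results}

\subsection{Function spaces}
We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\O)$ and $W^{1,q}(\O)$, and $q'=q/(q-1)$. The divergence free fields in $W^{s,q}(\O)^d$ form the space $V^{s,q}$. We set $X=W^{1,p}(\O)^d$. The Leray projection $\PP=I-\nabla\Delta^{-1}\dv$ is bounded on $X$, on $X^*$ and on $L^q$ for $1<q<\infty$. On $Q_T=\O\times(0,T)$ we abbreviate $L^a(0,T;L^q)$ to $L^aL^q$, and similarly for other spaces. We fix a radial mollifier $\zeta_r\geq0$ supported in $B_r$, $0<r\leq\frac14$, and write $v_r=v*\zeta_r$ for mollification in $x$. We use Korn's inequality $\|v\|_{1,p}\leq C(\|e(v)\|_p+\|v\|_2)$.

\subsection{Varifolds and traces}
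See \cite{Allard,AFP} for the notions used here. The set $\IM$ consists of the Radon measures $\mu=\theta\mathcal H^{d-1}\lfloor_\Sigma$ with $\Sigma$ countably rectifiable and $\theta$ integer valued. Such a measure has a unit normal $n$, defined a.e.\ up to sign, and we put $v^\perp=(v\cdot n)n$. It has generalized mean curvature $H$ if
\[
\int(I-n\otimes n):\nabla g\,d\mu=-\int H\cdot g\,d\mu\quad\text{for all }g\in C^1(\O)^d.
\]
Then $H=H^\perp$ a.e.\ by \cite[Chapter 5]{Brakke}. If a characteristic function $\chi$ satisfies $|\nabla\chi|\leq\mu$, then $\nabla\chi$ is parallel to $n$, by locality of approximate tangent planes.

An \emph{oriented varifold} is a Radon measure $V$ on $\O\times\mathbb S^{d-1}$. Its weight $\mu$ is its projection to $\O$. Its mean curvature is defined as above, with $\int(I-\nu\otimes\nu):\nabla g\,dV(x,\nu)$ on the left.

\begin{lemma}\label{trace}
Let $\mu\in\IM$ have $\mu(\O)\leq M$ and $H\in L^2(\mu)$, and put $\Lambda=(1+\int|H|^2d\mu)^{1/2}$. Let $p>\frac{2d}{d+1}$, $q=\max\{p,2\}$ and
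\begin{equation}
\max\{0,\tfrac dp-1\}<\beta\leq\tfrac{d-1}q.\label{beta}
\end{equation}
Then, with $C=C(M,p,\beta)$ and $0<r\leq\frac14$,
\begin{equation}
\mu(B_r(x))\leq C\min\{1,r\Lambda\}^{d-1}.\label{dens}
\end{equation}
For $v\in W^{1,p}(\O)$ the functions $v_r$ converge in $L^2(\mu)$. The limit, again denoted by $v$, satisfies
\begin{equation}
\|v-v_r\|_{L^2(\mu)}\leq Cr^{\beta+1-\frac dp}\Lambda^\beta\|v\|_{1,p},\qquad
\|v\|_{L^2(\mu)}\leq C\Lambda^\beta\|v\|_{1,p}.\label{tr1}
\end{equation}
Moreover
\begin{equation}
\|v\|^2_{L^2(\mu)}\leq C\Lambda\|v\|_2\|v\|_{1,2}\quad(d=2),\qquad
\|v\|^2_{L^2(\mu)}\leq C\Lambda^{\frac25}\|v\|^2_{1,\frac52}\quad(d=3).\label{tr2}
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{dens} is the classical monotonicity estimate; see \cite{LT1} for $d=2$ and \cite{Simon} for $d=3$. Center the ball at $0$, let $m=d-1$ and $\frac14<\rho<\frac13$, and take $g=(\max\{|x|,r\}^{-m}-\rho^{-m})_+x$. For a.e.\ $r$ and $\rho$,
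\[
\frac{m\,\mu(B_r)}{r^m}+m\int_{B_\rho\setminus B_r}\frac{|x^\perp|^2}{|x|^{m+2}}\,d\mu=\frac{m\,\mu(B_\rho)}{\rho^m}-\int H\cdot g\,d\mu .
\]
If $m=1$, use $|g|\leq1$. If $m=2$, then $|H\cdot g|\leq\frac14|H|^2+r^{-2}$ in $B_r$ and $|H\cdot g|\leq\frac14|H|^2+|x^\perp|^2|x|^{-4}$ outside $B_r$. In both cases \eqref{dens} follows.

For $r/2\leq r'\leq r$, Poincar\'e's inequality gives $|v_r-v_{r'}|(x)\leq Cr^{1-d/p}\|\nabla v\|_{L^p(B_r(x))}$. By Fubini's theorem and $q\geq p$,
\[
\int\|\nabla v\|^q_{L^p(B_r(x))}\,d\mu(x)\leq\|\nabla v\|_p^q\,\sup_y\mu(B_r(y)).
\]
Since $q\geq2$, we obtain
\[
\|v_r-v_{r'}\|_{L^2(\mu)}\leq Cr^{1-\frac dp}\min\{1,r\Lambda\}^{\frac{d-1}q}\|\nabla v\|_p .
\]
Bound the power of the minimum by $(r\Lambda)^\beta$, sum over dyadic scales, and use $|v_{1/4}|\leq C\|v\|_p$. This proves the convergence and \eqref{tr1}. For $d=3$ and $p=\frac52$, the dyadic sum of $r^{-1/5}\min\{1,r\Lambda\}^{4/5}$ is at most $C\Lambda^{1/5}$. For $d=2$, Fubini's theorem and \eqref{dens} give $\|v_r\|^2_{L^2(\mu)}\leq Cr^{-1}\Lambda\|v\|_2^2$. Combine this with \eqref{tr1} for $p=2$, $\beta=\frac12$ and $r=\|v\|_2/(4\|v\|_{1,2})$.
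\end{proof}

\subsection{Weak formulation of the motion law}
For $\mu$ and $p$ as in Lemma \ref{trace}, $v\in X$ and $\phi\in C^2(\O;\R^+)$, the quantity
\[
\B(\mu,v,\phi)=\int_\O(\nabla\phi-\phi H)\cdot(\kappa_2H+v^\perp)\,d\mu
\]
is finite. A smooth family of hypersurfaces with area measures $\mu_t$ obeys \eqref{law} if and only if $\frac d{dt}\mu_t(\phi)\leq\B(\mu_t,u(t),\phi)$ for all such $\phi$. This is Brakke's inequality.

Given $(u,\chi,\mu_t)$, write $\tau=\tau(\chi,e(u))$. We define the pressure, the energy measure and the bulk energy flux by
\begin{gather*}
\Pi=\Delta^{-1}\dv\big(\dv(\tau-u\otimes u)+\kappa_1H\mu_t\big),\\
\E_t=\tfrac12|u(t)|^2dx+\kappa_1\mu_t,\qquad \J=(\tfrac12|u|^2+\Pi)u-\tau u .
\end{gather*}
The local form of \eqref{energy} is $\frac d{dt}\E_t(\phi)=\mathcal F(t,\phi)$, where
\[
\mathcal F(t,\phi)=\int_\O\big(\nabla\phi\cdot\J-\phi\,\tau:e(u)\big)\,dx
+\kappa_1\int_\O\big(\nabla\phi\cdot(\kappa_2H+u^\perp)-\kappa_2\phi|H|^2\big)\,d\mu_t .
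\]
As for suitable weak solutions of the Navier--Stokes equations \cite{CKN}, we require it only as an inequality.

\subsection{The main results}
In both theorems $d=2$ or $3$, and $\tau^\pm$ are as in Section 1. The data are $u_0\in V^{0,2}$ and $\chi_0\in BV(\O;\{0,1\})$. We put $E_0=\frac12\|u_0\|_2^2+\kappa_1|\nabla\chi_0|(\O)$.

\begin{thm}\label{main}
Let $p>\frac{3d}{d+2}$. Then there exist
\begin{enumerate}
\item[(a)] $u\in L^\infty([0,\infty);V^{0,2})\cap L^p_{loc}([0,\infty);V^{1,p})$, weakly continuous in $V^{0,2}$, with $u(0)=u_0$,
\item[(b)] $\chi\in L^\infty([0,\infty);BV(\O;\{0,1\}))\cap C^{1/2}_{loc}([0,\infty);L^1(\O))$ with $\chi(0)=\chi_0$,
\item[(c)] Radon measures $\mu_t\geq|\nabla\chi(t)|$, $t\geq0$, with $\mu_0=|\nabla\chi_0|$, with $\mu_t\in\IM$ for a.e.\ $t$, and with mean curvature $H\in L^2(\mu_tdt)$,
\end{enumerate}
which have the following properties. Here $\phi\in C^2(\O;\R^+)$ and $0\leq t_1<t_2<\infty$ are arbitrary.
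\begin{enumerate}
\item[(i)] For every divergence free $g\in C_c^\infty(\O\times[0,\infty))^d$,
\begin{equation}
\begin{split}
\int_0^\infty\!\!\int_\O\big(-u\cdot\p_tg&-u\otimes u:\nabla g+\tau(\chi,e(u)):e(g)\big)\,dxdt\\
&=\int_\O u_0\cdot g(0)\,dx+\kappa_1\int_0^\infty\!\!\int_\O H\cdot g\,d\mu_tdt.
\end{split}\label{weak}
\end{equation}
\item[(ii)] On every $Q_T$ we have $\J\in L^1(dxdt)$ and $u\in L^1(\mu_tdt)$, and
\begin{equation}
\E_{t_2}(\phi)-\E_{t_1}(\phi)\leq\int_{t_1}^{t_2}\mathcal F(t,\phi)\,dt.\label{lei}
\end{equation}
For $\phi=1$ and $t_1=0$ this is the energy inequality with initial energy $E_0$.
\item[(iii)] We have $\chi\in BV(Q_T)$ for all $T$, and $\p_t\chi+(\kappa_2H+u)\cdot\nabla\chi=0$ as measures.
\item[(iv)] For all $t$ outside a null set which does not depend on $\phi$,
\begin{equation}
\limsup_{h\downarrow0}\frac{\mu_{t+h}(\phi)-\mu_t(\phi)}h\leq\B(\mu_t,u(t),\phi).\label{br1}
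\end{equation}
\item[(v)] If $p\geq\frac{3d+2}{d+2}$, then the following limit exists, is finite, and satisfies
\begin{equation}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\lim_{r\to0}\int_{t_1}^{t_2}\B(\mu_t,u_r(t),\phi)\,dt.\label{br2}
\end{equation}
\item[(vi)] If $p\geq\frac{d+2}2$, then $u\in L^2(\mu_tdt)$ on every $Q_T$, $\B(\mu_t,u(t),\phi)\in L^1_{loc}([0,\infty))$, and
\begin{equation}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\B(\mu_t,u(t),\phi)\,dt.\label{br3}
\end{equation}
\end{enumerate}
\end{thm}

For $p<\frac{3d}{d+2}$ the energy bounds do not give $u\in L^3(Q_T)$, so \eqref{lei} need not make sense. We then express the motion law in the manner of \cite{HL,Poiatti}.

\begin{thm}\label{whole}
Let $p>\frac{2d}{d+2}$. Then there exist $u$ and $\chi$ as in {\rm(a)} and {\rm(b)}, a measurable family of oriented varifolds $V_t$ with weights $\mu_t$ and mean curvature $H\in L^2(\mu_tdt)$, and a function $\xi\in L^2(\mu_tdt)$, such that \eqref{weak} holds,
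\begin{gather}
\int\psi(x)\,\nu\,dV_t(x,\nu)=\int\psi\,d\nabla\chi(t)\quad\text{for a.e. $t$ and all }\psi\in C(\O),\label{compat}\\
\p_t\chi+\dv(\chi u)=\kappa_2\,\xi\,\mu_tdt\quad\text{in distributions},\label{transp}
\end{gather}
and for a.e.\ $T>0$
\begin{equation}
\E_T(\O)+\int_{Q_T}\tau(\chi,e(u)):e(u)\,dxdt+\frac{\kappa_1\kappa_2}2\int_{Q_T}(|H|^2+\xi^2)\,d\mu_tdt\leq E_0.\label{dg}
\end{equation}
\end{thm}

For a smooth solution of multiplicity one, \eqref{weak}, \eqref{transp} and the first variation formula reduce \eqref{dg} to $\iint(\xi-H\cdot n)^2d\mu_tdt\leq0$, which is \eqref{law}.

\begin{rem}
Several things are not proved here. We do not know whether the varifolds are integral when $p\leq\frac{3d}{d+2}$. The uniform density ratio bound and the short-time unit density, obtained in \cite{LST} for $p>\frac{d+2}2$ and $C^1$ data, are not claimed; we have \eqref{dens} with $\Lambda\in L^2_{loc}([0,\infty))$ instead. Finally, we do not know whether $\B$ is integrable in time when $p<\frac{d+2}2$.

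The energy bounds alone do not give this integrability. Let $d=3$ and $2\leq p<\frac52$. For a time $r^2$, take a non-round ellipsoid of size $r$ with multiplicity about $r^{-2}$, and a divergence free field of size $r^{1-5/p}$ varying on scale $r$ and supported near it. All terms of the energy inequality stay bounded as $r\to0$, while $\iint H\cdot u\,d\mu_tdt$ can be of order $r^{2-5/p}$. This configuration is not a solution, so it only limits the method.
\end{rem}

From now on $\kappa_1=\kappa_2=1$. Other positive values only insert constants in the formulas.

\subsection{Compactness tools}
We use the following fact \cite[Theorem 4.4.2]{Hutchinson}. Let $\lambda^i\to\lambda$ be Radon measures on a compact set, with $\sup_i\int|h^i|^2d\lambda^i<\infty$. Then along a subsequence
\begin{equation}
h^i\lambda^i\to h\lambda,\qquad\int\psi|h|^2d\lambda\leq\liminf\int\psi|h^i|^2d\lambda^i\quad\text{for continuous }\psi\geq0.\label{pairs}
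\end{equation}

To treat sharp and diffuse interfaces together, we attach four measures $(\mu,A,f,\alpha)$ to each. A \emph{sharp interface} is a measure $\mu\in\IM$ with $H\in L^2(\mu)$, and
\[
A=n\otimes n\,\mu,\qquad f=H\mu,\qquad\alpha=|H|^2\mu.
\]
A \emph{diffuse interface} of thickness $\e$ is a function $\f\in C^2(\O)$. With $W(s)=(1-s^2)^2/2$, $\sigma=\int_{-1}^1\sqrt{2W}$ and $w=-\Delta\f+\e^{-2}W'(\f)$, we put
\[
\mu=\frac1\sigma\Big(\frac{\e|\nabla\f|^2}2+\frac{W(\f)}\e\Big)dx,\quad
A=\frac\e\sigma\nabla\f\otimes\nabla\f\,dx,\quad f=\frac\e\sigma w\nabla\f\,dx,\quad\alpha=\frac\e\sigma w^2dx .
\]
In both cases
\begin{equation}
f=\dv(\mu I-A),\qquad\tr A\leq2\mu,\qquad f=h\tr A\ \text{ for some $h$ with }|h|^2\tr A\leq\alpha.\label{quad}
\end{equation}

\begin{thm}[{Allard \cite[6.4]{Allard}; R\"oger--Sch\"atzle \cite[Theorems 4.1, 5.1, Proposition 4.9]{RS}}]\label{ARS}
Let $d=2$ or $3$. Consider a sequence of sharp interfaces, or of diffuse interfaces with $\e_i\to0$. If $\mu^i\to\mu$ and $\sup_i\alpha^i(\O)<\infty$, then $\mu\in\IM$ and $A^i\to n\otimes n\,\mu$.
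\end{thm}

\begin{lemma}\label{timecpt}
Consider such a sequence depending measurably on $t\in[t_1,t_2]$. Suppose that $\mu^i_t(\O)\leq C$, that $\int_{t_1}^{t_2}\alpha^i_t(\O)\,dt\leq C$, and that $\mu^i_t\to\mu_t$ for a.e.\ $t$. Then $\mu_t$ is a sharp interface for a.e.\ $t$. On $\O\times[t_1,t_2]$,
\[
A^i_tdt\to n\otimes n\,\mu_tdt,\qquad f^i_tdt\to H\mu_tdt,\qquad
\iint\psi|H|^2d\mu_tdt\leq\liminf\iint\psi\,d\alpha^i_tdt
\]
for continuous $\psi\geq0$.
\end{lemma}

\begin{proof}
By Fatou's lemma and Theorem \ref{ARS}, $\mu_t\in\IM$ for a.e.\ $t$. For a continuous matrix field $\Psi$, the functions $a_i(t)=(A^i_t-n\otimes n\,\mu_t)(\Psi(\cdot,t))$ are uniformly bounded. Applying Theorem \ref{ARS} to subsequences shows that $a_i(t)1_{\{\alpha^i_t(\O)\leq L\}}\to0$ for every $L$ and a.e.\ $t$. Chebyshev's inequality gives $\limsup\int|a_i|\,dt\leq C/L$, which proves the first convergence. Now apply \eqref{pairs} with $\lambda^i=\tr A^i_t\,dt$. By \eqref{quad}, every limit $h\mu_tdt$ of $f^i_tdt$ equals $\dv((I-n\otimes n)\mu_t)\,dt$. Thus $h=H$.
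\end{proof}

The next lemma transfers the velocity of the energy to the phase boundary. It adapts an argument of \cite[Proposition 4.5]{MR1} (see also \cite{ST}) so as to allow a bulk term.

\begin{lemma}\label{tangent}
Let $\mu$ be a finite measure on $Q_T$, and let $\chi\in BV(Q_T;\{0,1\})$ have space-time gradient $D\chi$ with $|D\chi|\ll\mu$. Let $Y\in L^1(\mu)^{d+1}$ and $Y'\in L^1(Q_T)^{d+1}$. If the space-time divergence of $Y\mu+Y'dxdt$ is a nonpositive distribution, then $Y\cdot D\chi=0$.
\end{lemma}

\begin{proof}
The divergence is a Radon measure $\omega$. Put $\lambda=|D\chi|$ and $D\chi=N\lambda$. Let $\theta$ be the density of the absolutely continuous part of $\mu$ with respect to $\lambda$. Since $\lambda\ll\mu$, we have $\theta>0$ $\lambda$-a.e. Since $\lambda$ is singular to Lebesgue measure, $Y\mu+Y'dxdt$ has density $\theta Y$ with respect to $\lambda$.

By the theorems of De Giorgi and Besicovitch, the following holds at $\lambda$-a.e.\ point $z$. The blow-ups of $Y\mu+Y'dxdt$ at scale $r$, divided by $r^d$, converge to $\theta(z)Y(z)\mathcal H^d\lfloor_{N(z)^\perp}$, and $|\omega|(B_r(z))=O(r^d)$. Test the divergence with $r^{1-d}\psi((\cdot-z)/r)$, where $\psi\in C_c^\infty(\R^{d+1})$, and let $r\to0$. We get $Y(z)\cdot\int_{N(z)^\perp}D\psi\,d\mathcal H^d=0$ for all $\psi$. Hence $Y(z)\cdot N(z)=0$.
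\end{proof}

We will apply Minty's argument in the following form. On a set $S\subset Q_T$, suppose that $\chi^k\to\chi$ a.e.\ with values in $[0,1]$, that $e^k\rightharpoonup e$ in $L^p$, and that $\tau(\chi^k,e^k)\rightharpoonup\bar\tau$ in $L^{p'}$. Then
\begin{equation}
\limsup\int_S\tau(\chi^k,e^k):e^k\leq\int_S\bar\tau:e\quad\Longrightarrow\quad\bar\tau=\tau(\chi,e)\ \text{ on }S.\label{minty}
\end{equation}
Indeed, \eqref{tau3} gives $\int_S(\bar\tau-\tau(\chi,s)):(e-s)\geq0$ for all symmetric $s\in L^p$. Take $s=e\pm\eta\hat s$, divide by $\eta$ and let $\eta\downarrow0$.

Our last tool is the solenoidal Lipschitz truncation of \cite[Theorem 2.16, Corollary 2.17]{BDS}. It is written there for $d=3$; see also \cite{ADT} and \cite[Lemma 2.7]{SuT} for its use in both dimensions.

\begin{thm}\label{lip}
Let $p>\frac{2d}{d+2}$, $1<m<\min\{p,p'\}$, and let $Q$ be a space-time cylinder. On $Q$, let $y^k$ be divergence free and bounded in $L^\infty L^m$, with $y^k\rightharpoonup0$ in $L^pW^{1,p}$ and $y^k\to0$ in $L^m$. Suppose that $\p_ty^k=\dv(G^k_1+G^k_2)$ against divergence free test fields, where $G_1^k\rightharpoonup0$ in $L^{p'}$ and $G^k_2\to0$ in $L^m$. Let $\eta\in C_c^\infty(\frac16Q;[0,1])$ equal $1$ on $\frac18Q$. Then there are sets $O_{k,j}$ such that, for every $G\in L^{p'}$ and all large $j$,
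\[
\limsup_{k\to\infty}|O_{k,j}|\leq C2^{-j},\qquad
\limsup_{k\to\infty}\Big|\int_{Q\setminus O_{k,j}}\eta\,(G^k_1+G):\nabla y^k\Big|\leq C2^{-j/p},
\]
with $C$ independent of $j$.
\end{thm}

\section{Existence of approximate solutions}

In this section the coupling and the convection are mollified at a fixed scale $\delta$. Here and in Section 4, $T$ is arbitrary, constants may depend on $T$, and subsequences are chosen diagonally in $T$ without relabeling.

\begin{thm}\label{approx}
Let $p>\frac{2d}{d+2}$ and $0<\delta\leq\frac14$. There exist $u,\chi,\mu_t$ as in {\rm(a)--(c)} of Theorem \ref{main}, with $\p_tu\in L^{p'}X^*$ and $\chi\in BV(Q_T)$, such that, with $b=u_\delta$,
\begin{gather}
\p_tu=\PP\big(\dv\tau(\chi,e(u))-\dv(b\otimes b)_\delta+(H\mu_t)_\delta\big),\label{a1}\\
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\B(\mu_t,b(t),\phi)\,dt\quad\text{for all }t_1<t_2,\ \phi\in C^2(\O;\R^+),\label{a2}\\
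\p_t\chi+(H+b)\cdot\nabla\chi=0,\label{a3}\\
\E_T(\O)+\int_{Q_T}\tau(\chi,e(u)):e(u)\,dxdt+\int_{Q_T}|H|^2d\mu_tdt\leq E_0.\label{a4}
\end{gather}
\end{thm}

\begin{proof}
\emph{Step 1: Galerkin and phase field approximation.} Let $\e_i\to0$. The Modica--Mortola construction \cite{Modica} gives smooth $\f^i_0$ with $|\f_0^i|\leq1$, $\f_0^i\to2\chi_0-1$ in $L^1$ and $\mu^i_0\to|\nabla\chi_0|$. Let $P_i$ be the $L^2$ projection onto the space $X_i$ of divergence free trigonometric polynomials of degree at most $i$. We solve
\begin{equation}
\begin{split}
\p_tu^i&=P_i\big(\dv\tau^i-\dv(b^i\otimes b^i)_\delta+(f^i_t)_\delta\big),\qquad u^i(0)=P_iu_0,\\
\p_t\f^i+b^i\cdot\nabla\f^i&=-w^i,\qquad\f^i(0)=\f^i_0 .
\end{split}\label{gal}
\end{equation}
Here $b^i=(u^i)_\delta$, $\chi^i=\sigma^{-1}\int_{-1}^{\f^i}\sqrt{2W}$ and $\tau^i=\tau(\chi^i,e(u^i))$.

For given $u^i\in C([0,T];X_i)$, the second equation has a unique solution. It is smooth in $x$, satisfies $|\f^i|\leq1$, and depends continuously on $u^i$ in $C([0,T];C^2)$. Inserting it in the time integral of the first equation defines a continuous compact map on $C([0,T];X_i)$. For small $T$ this map preserves the unit ball around $P_iu_0$, so Schauder's theorem gives a local solution. Integration by parts yields
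\begin{equation}
\frac d{dt}\mu^i_t(\phi)=-\alpha^i_t(\phi)+f^i_t(\nabla\phi-\phi b^i)+A^i_t(\nabla\phi\otimes b^i),\label{g1}
\end{equation}
and, since $\int b^i\otimes b^i:\nabla b^i=0$,
\begin{equation}
\frac d{dt}\frac12\|u^i\|_2^2=-\int_\O\tau^i:e(u^i)\,dx+f^i_t(b^i).\label{g2}
\end{equation}
Adding these with $\phi=1$, we find
\[
\tfrac12\|u^i(T)\|_2^2+\mu^i_T(\O)+\int_{Q_T}\tau^i:e(u^i)+\int_0^T\alpha^i_t(\O)\,dt\leq E_0+o(1).
\]
Here $\tau^i:e(u^i)\geq0$, by \eqref{tau3} and $\tau^\pm(0)=0$. Thus $u^i$ stays bounded in $X_i$, $\f^i$ stays smooth, and the solution is global.

\emph{Step 2: the interface.} By \eqref{tau1}, \eqref{tau2} and Korn's inequality, $u^i$ is bounded in $L^pW^{1,p}$ and $\tau^i$ in $L^{p'}$. By \eqref{quad}, $\p_tu^i$ is bounded in $L^{p'}(V^{3,2})^*$. Hence we may assume that $u^i\rightharpoonup u$ in $L^pW^{1,p}$, that $\tau^i\rightharpoonup\bar\tau$, and that $u^i(t)\rightharpoonup u(t)$ in $L^2$ uniformly on $[0,T]$. In particular $b^i\to b$ uniformly.

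By \eqref{g1}, $\mu^i_t(\phi)$ is bounded in $BV(0,T)$. Helly's theorem, applied to a countable dense set of $\phi$, gives $\mu^i_t\to\mu_t$ for every $t$. Lemma \ref{timecpt} applies, and the limit of the time integral of \eqref{g1} is \eqref{a2}.

We have $|\nabla\chi^i|\,dx\leq\mu^i_t$. By \eqref{gal} and the Cauchy--Schwarz inequality,
\[
\int_{Q_T}|\psi\,\p_t\chi^i|\,dxdt\leq C\Big(\int_{Q_T}\psi^2d\mu^i_tdt\Big)^{1/2}
\]
for bounded $\psi$. So $\chi^i$ is bounded in $L^\infty BV\cap C^{1/2}L^1$, and we may assume $\chi^i\to\chi$ in $C([0,T];L^1)$ and a.e. Since $\int W(\f^i)\,dx\leq C\e_i$, the limit takes values in $\{0,1\}$. The same estimates give $|\nabla\chi(t)|\leq\mu_t$, $\chi\in BV(Q_T)$ and $|D\chi|\ll\mu_tdt$.

Let $0\leq\psi\in C_c^\infty(Q_T)$. Use \eqref{a2} on $[s,s+h]$ with $\phi=\psi(\cdot,s)$, integrate in $s$, divide by $h$ and let $h\to0$. Since $b$ is smooth in $x$ and $H\mu_t=\dv((I-n\otimes n)\mu_t)$, the result is
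\[
\p_t\mu_t+\dv((H+b)\mu_t)\leq(I-n\otimes n):\nabla b\;\mu_t\leq c\,\mu_t
\]
in distributions, for a constant $c$. Lemma \ref{tangent} with $Y=e^{-ct}(H+b,1)$ and $Y'=0$ gives \eqref{a3}.

\emph{Step 3: the fluid.} Passing to the limit in \eqref{gal} gives \eqref{a1} with $\bar\tau$ in place of $\tau(\chi,e(u))$. The two mollified terms are bounded functions, so $\p_tu\in L^{p'}X^*$. As $X\subset L^2$, we may test with $u$:
\[
\int_{Q_T}\bar\tau:e(u)=\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2+\int_{Q_T}H\cdot b\,d\mu_tdt .
\]
By \eqref{g2}, the right side is at least $\limsup\int_{Q_T}\tau^i:e(u^i)$. Thus \eqref{minty} gives $\bar\tau=\tau(\chi,e(u))$. Adding the last identity to \eqref{a2} with $\phi=1$ proves \eqref{a4}.
\end{proof}

\section{Proof of the main theorems}

Let $\delta_k\to0$. We mark the solutions of Theorem \ref{approx} by a superscript $k$ and put $\tau^k=\tau(\chi^k,e(u^k))$.

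\subsection{Compactness and the constitutive law}
Let $p>\frac{2d}{d+2}$. By \eqref{a4}, $u^k$ is bounded in $L^\infty L^2\cap L^pW^{1,p}$, hence in $L^{p(d+2)/d}(Q_T)$, and $\tau^k$ is bounded in $L^{p'}$. By \eqref{a1} and \eqref{quad}, $\p_tu^k$ is bounded in $L^{p'}(V^{3,2})^*$. So we may assume
\[
u^k\rightharpoonup u\ \text{ in }L^pW^{1,p},\qquad\tau^k\rightharpoonup\bar\tau\ \text{ in }L^{p'},\qquad u^k(t)\rightharpoonup u(t)\ \text{ in $L^2$, uniformly on }[0,T].
\]
The embedding $V^{1,p}\subset V^{0,2}$ is compact. The Aubin--Lions lemma and interpolation give
\begin{equation}
u^k,\ b^k\to u\quad\text{in $L^aL^2$ for all $a<\infty$, and in $L^a(Q_T)$ for }a<\tfrac{p(d+2)}d.\label{strong}
\end{equation}
We may also assume $u^k(t)\to u(t)$ in $L^2$ for a.e.\ $t$.

Testing \eqref{a3} with $\psi_r$, where $|\psi|\leq1$, and using $\|\chi^k-(\chi^k)_r\|_1\leq rE_0$, we get
\[
\|\chi^k(t)-\chi^k(s)\|_1\leq C\big(r+|t-s|^{1/2}+r^{-1}|t-s|\big).
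\]
The choice $r=|t-s|^{1/2}$ bounds $\chi^k$ in $C^{1/2}L^1$. So $\chi^k\to\chi$ in $C([0,T];L^1)$ and a.e., with $\chi$ as in (b).

Define $V^k_t$ by giving the measure $|\nabla\chi^k(t)|$ the direction of $\nabla\chi^k(t)$, and splitting $\mu^k_t-|\nabla\chi^k(t)|$ equally between $n$ and $-n$. This oriented varifold has weight $\mu^k_t$ and mean curvature $H^k$, and satisfies \eqref{compat}. Write $-H^k\cdot\nabla\chi^k(t)=\xi^k\mu^k_t$, so that $|\xi^k|\leq|H^k|$. By the uniform mass bound, disintegration and \eqref{pairs}, we may assume
\[
V^k_tdt\to V_tdt,\qquad H^k\mu^k_tdt\to H\mu_tdt,\qquad\xi^k\mu^k_tdt\to\xi\mu_tdt,
\]
where $\mu_t$ is the weight of $V_t$. Then $H$ is the mean curvature of $V_t$ for a.e.\ $t$. The identities \eqref{compat} and \eqref{transp} hold, and so does \eqref{weak} with $\bar\tau$ as the stress.

\begin{lemma}\label{stress}
We have $\bar\tau=\tau(\chi,e(u))$. Along a subsequence, for every bounded measurable $\psi\geq0$,
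\begin{equation}
\int_{Q_T}\psi\,\tau(\chi,e(u)):e(u)\leq\liminf\int_{Q_T}\psi\,\tau^k:e(u^k).\label{lsc}
\end{equation}
\end{lemma}

\begin{proof}
The measures $g^k(t)=(H^k\mu^k_t)_{\delta_k}-H\mu_t$ tend to zero in distributions on $Q_T$, and their total variations are bounded in $L^2(0,T)$. They may oscillate in time, so we move their smooth part into the velocity. For fixed $r$, the fields $\int_0^t\PP(g^k)_r\,ds$ are bounded in $C^{1/2}([0,T];C^2)$, and therefore tend to zero in $C([0,T];C^1)$. Choose $r_k\to0$ so slowly that
\[
z^k=\int_0^t\PP(g^k)_{r_k}\,ds\to0\quad\text{in }C([0,T];C^1).
\]
The kernel $N_r(x)=|\mathbb S^{d-1}|^{-1}|x|^{-d}x\int_{|y|>|x|}\zeta_r\,dy$ is supported in $\bar B_r$, and its divergence is the Dirac mass minus $\zeta_r$. Thus $g-g_r=\dv(g*N_r)$, where $(g*N_r)_{ij}=g_i*N_{r,j}$. Fix $m>1$ smaller than each of $p$, $p'$, $\frac d{d-1}$ and $\frac{p(d+2)}{2d}$. Then $\|N_r\|_m\to0$ as $r\to0$.

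The field $y^k=u^k-u-z^k$ satisfies $\p_ty^k=\dv(G_1^k+G_2^k)$ against divergence free fields, with
\[
G_1^k=\tau^k-\bar\tau,\qquad G^k_2=u\otimes u-(b^k\otimes b^k)_{\delta_k}+g^k*N_{r_k}.
\]
By \eqref{strong}, Young's inequality and $m<2$, we have $G_2^k\to0$ in $L^m(Q_T)$. Apply Theorem \ref{lip} on small cylinders $Q$ with $G=\bar\tau-\tau(\chi,e(u))$. Since $\tau(\chi^k,e(u))\to\tau(\chi,e(u))$ in $L^{p'}$, the function $(G^k_1+G):\nabla y^k$ differs from
\[
a^k=\big(\tau^k-\tau(\chi^k,e(u))\big):\big(e(u^k)-e(u)\big)\geq0
\]
by a null sequence in $L^1$. Hence $\limsup_k\int_{\frac18Q\setminus O_{k,j}}a^k\leq C2^{-j/p}$. Letting $j\to\infty$ shows that $a^k\to0$ in measure on $\frac18Q$, and so on $Q_T$.

Along a subsequence, Egorov's theorem gives sets $S$, with $|Q_T\setminus S|$ arbitrarily small, on which $a^k\to0$ uniformly. Expanding $a^k$, we find $\int_S\psi\,\tau^k:e(u^k)\to\int_S\psi\,\bar\tau:e(u)$. Now \eqref{minty} identifies $\bar\tau$, and \eqref{lsc} follows because $\tau^k:e(u^k)\geq0$ outside $S$.
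\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
Only \eqref{dg} remains. In \eqref{a4}, bound $|H^k|^2$ from below by $\frac12(|H^k|^2+|\xi^k|^2)$. Integrate against a nonnegative test function of $T$, and pass to the limit using \eqref{strong}, \eqref{pairs} and \eqref{lsc}.
\end{proof}

\subsection{The local energy inequality and integrality}
From now on $p>\frac{3d}{d+2}$. We show that the limit above satisfies Theorem \ref{main}, beginning with (c), (ii) and (iii). By \eqref{strong},
\begin{equation}
u^k,\ b^k\to u\quad\text{in }L^p(Q_T)\cap L^3(Q_T)\cap L^6L^2.\label{three}
\end{equation}

\emph{Step 1: estimates on the interface.} For $d=2,3$ we have $p>\frac{2d}{d+1}$ and $p>\frac{d+2}3$. The latter says $\frac dp-1<\frac2{p'}$, so we can fix $\beta\leq2/p'$ satisfying \eqref{beta}. Consider any family of sharp interfaces with bounded mass and $\Lambda\in L^2(0,T)$. By \eqref{tr1} and H\"older's inequality,
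\begin{equation}
\int_0^T\|v-v_r\|_{L^2(\mu_t)}\,dt\leq Cr^{\beta+1-\frac dp}\|v\|_{L^pW^{1,p}}.\label{e1}
\end{equation}
Next use \eqref{tr1} with this $\beta\leq1$, and again with exponent $2$ and $\beta=\frac12$ if $d=2$, $\beta=\frac23$ if $d=3$. This gives $\|H\mu_t\|_{X^*}\leq C\Lambda^2$ and $\|H\mu_t\|_{(W^{1,2})^*}\leq C\Lambda^{5/3}$. Therefore
\begin{equation}
\|H\mu_t\|_{L^1X^*}+\|H\mu_t\|_{L^{6/5}(W^{1,2})^*}\leq C.\label{e2}
\end{equation}
By \eqref{a4}, both estimates hold for $\mu^k_t$ uniformly in $k$.

Let $\Pi^k$ be $\Delta^{-1}\dv$ of the expression to which $\PP$ is applied in \eqref{a1}. By the Calder\'on--Zygmund inequality and \eqref{e2}, its three parts are bounded in
\begin{equation}
L^{p'}(Q_T),\qquad L^{3/2}(Q_T),\qquad L^{6/5}L^2,\label{press}
\end{equation}
respectively. They converge weakly to the corresponding parts of $\Pi$. These spaces are dual to those in \eqref{three}, so
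\begin{equation}
\J^k:=\tfrac12|b^k|^2b^k+\Pi^ku^k-\tau^ku^k\rightharpoonup\J\quad\text{weakly in }L^1(Q_T).\label{flux}
\end{equation}

\emph{Step 2: the approximate inequality.} Fix $\phi$ and put $R_rv=(\phi v)_r-\phi v_r$. The kernel of $R_r$ is $\zeta_r(x-y)(\phi(y)-\phi(x))$. It and its $x$-gradient are bounded by $Cr^{-d}1_{\{|x-y|<r\}}$, and $R_rv\to0$ in $C^1$ for smooth $v$. This gives Friedrichs' lemma:
\begin{equation}
\|R_rv\|_{1,a}\leq C\|v\|_a,\qquad\lim_{r\to0}\|R_rv\|_{1,a}=0\qquad(v\in L^a,\ 1\leq a<\infty).\label{fried}
\end{equation}
Test \eqref{a1} with $\phi u^k\in L^pX$, write $(\phi u^k)_{\delta_k}=\phi b^k+R_{\delta_k}u^k$, and add \eqref{a2}. The terms $\phi H^k\cdot b^k$ cancel, and we obtain
\begin{equation}
\begin{split}
\E^k_{t_2}(\phi)&-\E^k_{t_1}(\phi)+\int_{t_1}^{t_2}\Big\{\int\phi\,\tau^k:e(u^k)\,dx+\int\phi|H^k|^2d\mu^k_t\Big\}dt\\
&\leq\int_{t_1}^{t_2}\Big\{\int\nabla\phi\cdot\J^kdx+\int\nabla\phi\cdot(H^k+(b^k)^\perp)\,d\mu^k_t+\rho^k(t)\Big\}dt,
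\end{split}\label{leik}
\end{equation}
where
\[
\rho^k=\int b^k\otimes b^k:\nabla R_{\delta_k}u^k\,dx+\int H^k\cdot R_{\delta_k}u^k\,d\mu^k_t .
\]
By \eqref{three} and \eqref{fried}, $R_{\delta_k}u^k\to0$ in $L^3W^{1,3}\cap L^6W^{1,2}$. With \eqref{e2} this gives $\rho^k\to0$ in $L^1(0,T)$.

\emph{Step 3: convergence at each time.} By Step 1, the integrand on the right of \eqref{leik} is bounded in $L^1(0,T)$. So the bounded functions $t\mapsto\E^k_t(\phi)$ have uniformly bounded variation. By Helly's theorem we may assume that $\E^k_t$ converges for every $t$, say to $\bar\E_t$. For a.e.\ $t$ we have $u^k(t)\to u(t)$ in $L^2$, and hence $\mu^k_t\to\bar\E_t-\frac12|u(t)|^2dx$. This limit is therefore the weight $\mu_t$ for a.e.\ $t$. We now define
\[
\mu_t=\bar\E_t-\tfrac12|u(t)|^2dx\quad\text{for every }t\geq0,
\]
so that $\E_t=\bar\E_t$. Lower semicontinuity gives $\mu_t\geq|\nabla\chi(t)|$ for all $t$, and $\mu_0=|\nabla\chi_0|$. Lemma \ref{timecpt} completes the proof of (c). In particular \eqref{e1} and \eqref{e2} hold for $\mu_t$, and $u\in L^1(\mu_tdt)$.

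\emph{Step 4: proof of {\rm(ii)}.} For fixed $r$ we have $(b^k)_r\to u_r$ uniformly, so Lemma \ref{timecpt} gives
\[
\int_{t_1}^{t_2}\!\!\int\nabla\phi\cdot((b^k)_r)^\perp d\mu^k_tdt\to\int_{t_1}^{t_2}\!\!\int\nabla\phi\cdot(u_r)^\perp d\mu_tdt.
\]
By \eqref{e1}, the same holds without the mollification at scale $r$. The other terms of \eqref{leik} are handled by Lemma \ref{timecpt}, \eqref{lsc} and \eqref{flux}. This proves \eqref{lei}.

\emph{Step 5: proof of {\rm(iii)}.} We have $\dv(\chi u_r)=u_r\cdot\nabla\chi$. By \eqref{e1} and $|\nabla\chi(t)|\leq\mu_t$, it follows that $\dv(\chi u)=u\cdot\nabla\chi$. Thus \eqref{transp} shows that $\chi\in BV(Q_T)$ and $|D\chi|\ll\mu_tdt$. Passing to space-time test functions as in Section 3, we deduce from \eqref{lei} that
\[
\p_t\big(\mu_t+\tfrac12|u|^2\big)+\dv\big((H+u^\perp)\mu_t+\J\big)\leq0 .
\]
Apply Lemma \ref{tangent} with $Y=(H+u^\perp,1)$ and $Y'=(\J,\frac12|u|^2)$. Since $u^\perp\cdot\nabla\chi=u\cdot\nabla\chi$, we obtain (iii).

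\subsection{Brakke's inequality at almost every time}
Put $F=\dv\tau+H\mu_t$. It lies in $L^1X^*$ by \eqref{e2}. By \eqref{weak} and weak continuity, for all $t<s$ and all divergence free $g\in C^1(\O)^d$,
\begin{equation}
\int_\O(u(s)-u(t))\cdot g\,dx=\int_t^s\Big\{\langle F,g\rangle+\int_\O u\otimes u:\nabla g\,dx\Big\}dt'.\label{two}
\end{equation}
Note that $X\subset L^{2p'}$, because $p>\frac{3d}{d+2}$. Let $K(t)=\frac12\int\phi|u(t)|^2dx$.

\begin{lemma}\label{kinetic}
Let $t$ be a Lebesgue point of $F$ in $X^*$. Suppose that $U=u(t)\in X$ and
\[
\epsilon(h):=\frac1h\int_t^{t+h}\|u(s)-U\|_{1,p}^p\,ds\to0\quad\text{as }h\downarrow0.
\]
Then for every $\phi\in C^2(\O;\R^+)$, with $g=\PP(\phi U)$,
\begin{equation}
\liminf_{h\downarrow0}\frac{K(t+h)-K(t)}h\geq\langle F(t),g\rangle+\int_\O U\otimes U:\nabla g\,dx.\label{kin}
\end{equation}
\end{lemma}

\begin{proof}
Write $v(s)=u(s)-U$. Suppose first that $p\geq2$. Then $u\otimes u\in L^1L^{p'}$, so \eqref{two} holds for $g\in V^{1,p}$. Also, the mean of $\|u\otimes u-U\otimes U\|_{p'}$ over $[t,t+h]$ tends to zero. By convexity $K(t+h)-K(t)\geq\int g\cdot v(t+h)\,dx$, and \eqref{kin} follows.

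For $p<2$ we cannot in general insert $g$ in \eqref{two}. We mollify $U$ at a scale adapted to $h$. Put
\[
p^*=\frac{dp}{d-p},\qquad\gamma=1+\frac d2-\frac dp,\qquad\ell=h^{1/(2\gamma)}.
\]
From $p>\frac{3d}{d+2}$ we get $2p'<p^*$ and $2\gamma>d/p$, hence $p\gamma>1$. From $(p-2)(p-d)\geq0$ we get $\gamma\leq p/2<1$. H\"older's inequality gives
\begin{equation}
\|\cdot\|_2\leq\|\cdot\|_p^\gamma\,\|\cdot\|_{p^*}^{1-\gamma}.\label{hold}
\end{equation}
We claim that the finite quantity
\[
Z=\frac1h\int_t^{t+h}\Big(\|v_\ell\|^2_{2p'}+\ell^{-d/p}\|v-v_\ell\|_2^2\Big)ds
\]
tends to zero with $h$. Below, constants may depend on $t$ but not on small $h$.

Let $r\leq\ell$, $\|\psi\|_{(p^*)'}\leq1$ and $\tilde g=(\PP\psi)_r$. Since $(p^*)'\leq p$, Young's inequality gives
\[
\|\tilde g\|_{1,p}\leq Cr^{-2\gamma},\qquad\|\nabla\tilde g\|_\infty\leq Cr^{-2\gamma-d/p}.
\]
Insert $\tilde g$ in \eqref{two} and use $|u|^2\leq3(|U|^2+|v_\ell|^2+|v-v_\ell|^2)$. For $s\in[t,t+h]$ we find
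\[
\Big|\int v_r(s)\cdot\psi\,dx\Big|\leq Ch\big\{(1+Z)r^{-2\gamma}+Z\ell^{d/p}r^{-2\gamma-d/p}\big\}.
\]
Since $h=\ell^{2\gamma}$, this means that
\begin{equation}
\|v_r(s)\|_{p^*}\leq C(1+Z)(\ell/r)^{2\gamma+d/p}.\label{boot}
\end{equation}
We also have $\|v_r\|_{p^*}\leq C\|v\|_{1,p}$. For $r=\ell$ the two bounds give
\[
\|v_\ell\|^2_{2p'}\leq C\|v\|_{1,p}^p(1+Z)^{2-p}.
\]
Next apply \eqref{hold} to $v_r-v_{r/2}$, whose $L^p$ norm is at most $Cr\|v\|_{1,p}$. Split the exponent $1-\gamma$ as $(\frac p2-\gamma)+(1-\frac p2)$. Use Sobolev's inequality for the first part and \eqref{boot} for the second. Since $\gamma-(2\gamma+\frac dp)(1-\frac p2)=p\gamma-1$, we get
\[
\|v_r-v_{r/2}\|_2\leq C\ell^\gamma(r/\ell)^{p\gamma-1}\|v\|_{1,p}^{p/2}(1+Z)^{1-p/2}.
\]
As $p\gamma>1$, we can sum over $r=2^{-j}\ell$, $j\geq0$, and obtain
\[
\|v-v_\ell\|_2^2\leq C\ell^{2\gamma}\|v\|^p_{1,p}(1+Z)^{2-p}.
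\]
Average in time and use $2\gamma>d/p$ and $2-p<1$. This gives $Z\leq C\epsilon(h)(1+Z)$, which proves the claim.

Now let $g^\ell=\PP(\phi U_\ell)=\phi U_\ell-\nabla\Delta^{-1}(U_\ell\cdot\nabla\phi)$. Then $g^\ell\to g$ in $X$. By Schauder's estimate, $\|\nabla g^\ell\|_\infty\leq C\|U_\ell\|_{C^1}\leq C\ell^{-d/p}$. Hence the mean of $\int|v|^2|\nabla g^\ell|\,dx$ over $[t,t+h]$ is at most $CZ$. By the Cauchy--Schwarz inequality,
\[
\frac1h\int_t^{t+h}\!\!\int|u\otimes u-U\otimes U|\,|\nabla g^\ell|\,dxds\leq C(Z+Z^{1/2})\to0 .
\]
By \eqref{two}, $h^{-1}\int g^\ell\cdot v(t+h)\,dx$ therefore converges to the right side of \eqref{kin}. Finally, with $v=v(t+h)$,
\[
K(t+h)-K(t)=\int\phi\,\big(U\cdot v+\tfrac12|v|^2\big)\,dx\geq\int g^\ell\cdot v\,dx-\frac12\int\phi|U-U_\ell|^2dx.
\]
The last term is $o(\ell^{2\gamma})=o(h)$ by \eqref{hold}, since $\|U-U_\ell\|_p\leq C\ell$ and $\|U-U_\ell\|_{p^*}\to0$.
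\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iv)}]
The function $\mathcal F(t,\phi)$ is linear in $\phi$ and bounded by $\|\phi\|_{C^1}$ times a locally integrable function of $t$. By separability, a.e.\ $t$ is a Lebesgue point of $\mathcal F(\cdot,\phi)$ for all $\phi$ at once. Take such a $t$ at which also $\mu_t$ is a sharp interface and Lemma \ref{kinetic} applies. This excludes only a null set.

For $U\in V^{1,p}$, approximation by smooth fields gives
\begin{equation}
\int U\otimes U:\nabla(\phi U)\,dx=\frac12\int|U|^2U\cdot\nabla\phi\,dx.\label{conv}
\end{equation}
So, by the definition of $\Pi$, the right side of \eqref{kin} equals
\[
\int\big(\nabla\phi\cdot\J-\phi\,\tau:e(u)\big)\,dx+\int\phi H\cdot u\,d\mu_t=\mathcal F(t,\phi)-\B(\mu_t,u(t),\phi).
\]
Since $\mu_s(\phi)=\E_s(\phi)-K(s)$ for all $s$, \eqref{lei} and \eqref{kin} give \eqref{br1}.
\end{proof}

\subsection{The integrated inequality}

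\begin{proof}[Proof of Theorem \ref{main} {\rm(v)} and {\rm(vi)}]
Let $p\geq\frac{3d+2}{d+2}$. This says $2p'\leq\frac{p(d+2)}d$, so $u\otimes u\in L^{p'}(Q_T)$ and $u$ is absolutely continuous with values in $X^*$. As in \cite{DR}, we regularize the kinetic energy by $K^r(t)=\frac12\int\phi\,u\cdot u_r\,dx$. This is a continuous quadratic form in $u(t)\in X^*$, and $K^r(t)\to K(t)$ for every $t$. With
\[
g^r=\tfrac12\big(\phi u_r+(\phi u)_r\big)=\phi u_r+\tfrac12R_ru
\]
we have
\[
K^r(t_2)-K^r(t_1)=\int_{t_1}^{t_2}\Big\{\int\big((u\otimes u-\tau):\nabla g^r+\Pi\dv g^r\big)\,dx+\int H\cdot g^r\,d\mu_t\Big\}dt .
\]
By \eqref{fried} and dominated convergence, $R_ru\to0$ in $L^pW^{1,p}\cap L^3W^{1,3}\cap L^6W^{1,2}$. Hence $g^r\to\phi u$ in $L^pX$, and $\dv g^r\to u\cdot\nabla\phi$ in the three spaces of \eqref{three}. By \eqref{e2}, also $\iint H\cdot R_ru\,d\mu_tdt\to0$. Using \eqref{press} and \eqref{conv}, we conclude that
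\[
\lim_{r\to0}\int_{t_1}^{t_2}\!\!\int\phi H\cdot u_r\,d\mu_tdt=K(t_2)-K(t_1)-\int_{t_1}^{t_2}\!\!\int\big(\nabla\phi\cdot\J-\phi\,\tau:e(u)\big)\,dxdt .
\]
Together with \eqref{e1}, this shows
\[
\lim_{r\to0}\int_{t_1}^{t_2}\B(\mu_t,u_r(t),\phi)\,dt=\int_{t_1}^{t_2}\mathcal F(t,\phi)\,dt-K(t_2)+K(t_1).
\]
Now \eqref{br2} follows from \eqref{lei}.

Finally let $p\geq\frac{d+2}2$, which implies $p\geq\frac{3d+2}{d+2}$. By \eqref{tr2} and H\"older's inequality in time,
\[
\int_0^T\|u-u_r\|^2_{L^2(\mu_t)}\,dt\leq
\begin{cases}
C\|\Lambda\|_{L^2(0,T)}\|u\|_{L^\infty L^2}\|u-u_r\|_{L^2W^{1,2}}&\text{if }d=2,\\[1mm]
C\|\Lambda\|^{2/5}_{L^2(0,T)}\|u-u_r\|^2_{L^{5/2}W^{1,5/2}}&\text{if }d=3.
\end{cases}
\]
Thus $u\in L^2(\mu_tdt)$ and $u_r\to u$ in that space. Since $H\in L^2(\mu_tdt)$, we get $\B(\mu_t,u_r(t),\phi)\to\B(\mu_t,u(t),\phi)$ in $L^1(0,T)$. So \eqref{br2} becomes \eqref{br3}, and the proof of Theorem \ref{main} is complete.
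\end{proof}

\end{document}
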